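\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{teo}[Def]{Theorem}
\newtheorem*{teo:main}{Theorem~\ref{main}}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\tx}{\textnormal}
\newcommand{\op}{^{\textnormal{op}}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\title{Flatness, finitary functors, and free exact completions}
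\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tendas's characterization of the small enriched categories that admit a free $\Phi$-exact completion, for an arbitrary class $\Phi$ of lex weights. The main step is that the Yoneda extension of a flat functor into a small-exact category is lex; we obtain it by writing finitary functors as colimits of functors that compute finite limits. The rest follows from the observation that the completion exists precisely when flatness is stable under composition with $\Phi$-exact functors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The free exact completion of a lex category, that is, of a category with finite limits, was constructed by Carboni and Celia Magno \cite{CM82}. It has since been generalized in two directions. Carboni and Vitale \cite{CV98} and Hu \cite{Hu96} showed that weak finite limits are enough for the construction. Garner and Lack \cite{GL12} kept the finite limits but varied the notion of exactness: each class $\Phi$ of {\em lex weights} determines a notion of $\Phi$-exact category, and regular, Barr-exact, and lextensive categories all arise in this way.

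Tendas \cite{Ten24} brought the two directions together, over a locally finitely presentable base of enrichment $\V$. He defined {\em flat} functors from a small category $\C$ into a lex category, and asked when the flat functors from $\C$ into $\Phi$-exact categories are classified by a {\em free $\Phi$-exact completion} of $\C$. His answer involves two full subcategories of $[\C\op,\V]$. The first, $\Phi_l\C$, is generated from the representables by finite limits and $\Phi$-lex colimits. The second, $\Phi^\diamond[\C]$, consists of the weights for which colimits of flat diagrams exist in all $\Phi$-exact categories and are preserved by all $\Phi$-exact functors.

The purpose of this paper is to give a simpler proof of that result, \cite[Theorem~3.13]{Ten24}, in its full generality. It is the equivalence of the first four conditions below; we add the fifth because the proof is organized around it.

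\begin{teo:main}
For a small $\V$-category $\C$, the conditions below are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\C$ admits a free $\Phi$-exact completion;
\item the inclusion $K\colon\C\hookrightarrow\Phi_l\C$ is a free $\Phi$-exact completion;
\item $\Phi^\diamond[\C]=\Phi_l\C$;
\item finite limits of diagrams in $\C$ exist in $\Phi^\diamond[\C]$;
\item whenever $F\colon\C\to\E$ is flat and $G\colon\E\to\F$ is a $\Phi$-exact $\V$-functor between $\Phi$-exact $\V$-categories, $GF$ is flat.
\end{enumerate}
\end{teo:main}

The substance of the theorem lies in the following fact: if $F\colon\C\to\T$ is flat and $\T$ is a lex localization of a category of small presheaves, then
$$-*F\colon[\C\op,\V]\longrightarrow\T$$
is lex. For ordinary toposes this is a form of Diaconescu's theorem \cite{Dia75}; see \cite[Theorem~1.1]{RS22} for the precise statement and its history. The topos-theoretic proofs use effective epimorphisms and universality of colimits, which are not available over a general base. The enriched proof \cite[Proposition~2.12]{Ten24} adapts an argument of Lack and Tendas \cite[Proposition~3.4]{LT23}. It passes to the free completion of $\C$ under finite limits, uses that this is obtained in one step, identifies a left with a right Kan extension by a result of Day \cite{Day77}, and finally invokes the case of a lex domain \cite[Proposition~2.4]{GL12}.

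We argue directly instead. A finite weight $N$ and a diagram $S$ of presheaves determine a finitary functor
$$U\colon[\C,\V]\longrightarrow\V,\qquad UX=\{N,S*X\},$$
and preservation of the limit $\{N,S\}$ by $-*F$ can be expressed as a property of $U$. The point of doing so is that this property is {\em stable under colimits in $U$}. Flatness says that it holds for the functors $X\mapsto\{N,XH\}$, with $H$ a diagram in $\C$, and these generate all finitary functors under colimits. So it always holds. None of the four ingredients listed above is needed, and the case of a lex domain comes out as a special case. The idea of letting a finitary functor act on the objects of a topos is not new: it is familiar from the theory of the object classifier \cite{JW78}.

The remainder of the proof shortens as well. Condition (5) is a restatement of (4) and an immediate consequence of (1), and it yields (2) and (3) by the closure argument that is customary for free cocompletions \cite[Section~5.7]{Kel82book}. Thus we never have to identify an abstract completion with $\Phi_l\C$, or to construct limits and colimits in $\Phi^\diamond[\C]$, as is done in \cite[Lemmas~3.11 and~3.12]{Ten24}. We do keep from \cite{Ten24} the reduction to localizations by means of an embedding, and the arguments for $(4)\Rightarrow(5)$ and for $\Phi^\diamond[\C]\subseteq\Phi_l\C$ are essentially those of \cite[Lemmas~3.8 and~3.7]{Ten24}. No result of that paper is assumed.

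\vspace{5pt}
\noindent{\bf Outline.} In Section~\ref{flatness} we recall flat $\V$-functors and prove that their Yoneda extensions are lex (Proposition~\ref{extension}). In Section~\ref{completions} we recall $\Phi$-exactness and prove Theorem~\ref{main}.

\section{Flatness}\label{flatness}

Throughout, $\V=(\V_0,\otimes,I)$ is a symmetric monoidal closed category that is locally finitely presentable as a closed category \cite{Kel82}. Thus $\V_0$ is locally finitely presentable, and its full subcategory $\V_f$ of finitely presentable objects contains $I$ and is closed under $\otimes$. As in \cite{Kel82book}, we write $\{N,H\}$ and $M*H$ for weighted limits and colimits, and all Kan extensions are pointwise. We fix a small $\V$-category $\C$, with Yoneda embedding $Y\colon\C\to[\C\op,\V]$.

A $\V$-category $\D$ is {\em finite} if it has finitely many objects and its homs lie in $\V_f$. A weight $N\colon\D\to\V$ is {\em finite} if $\D$ is finite and $N$ takes values in $\V_f$. The word {\em lex} refers to the existence or preservation of limits with finite weights, and a $\V$-functor is {\em finitary} if it preserves filtered colimits. We use two facts due to Kelly.
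\begin{enumerate}\setlength\itemsep{0.25em}
\item[(K1)] Finite limits commute with filtered colimits in $\V$ \cite[Proposition~4.9]{Kel82}.
\item[(K2)] For small $\D$, each object of $[\D,\V]$ is a filtered colimit of objects in the closure of the representables under finite colimits \cite[Theorem~7.2]{Kel82}.
\end{enumerate}
If $\D$ is finite, the closure in (K2) consists of finite weights, because $\V_f$ is closed under finite colimits.

\begin{Def}[\cite{Ten24}]\label{flat}
Let $\E$ be lex. A $\V$-functor $F\colon\C\to\E$ is {\em flat} when, for all finite weights $N\colon\D\to\V$ and all $H\colon\D\to\C$, the colimit $\{N,YH\}*F$ exists and the comparison $\{N,YH\}*F\to\{N,FH\}$ is invertible.
\end{Def}

\begin{obs}\label{composite}
Equivalently, $F$ is flat when each of the cylinders
$$\{N,\C(-,H)\}\longrightarrow\{N,\E(F-,FH)\}\cong\E(F-,\{N,FH\})$$
is colimiting. A lex $G\colon\E\to\F$ sends this cylinder to the corresponding one for $GF$. Therefore, if $F$ is flat, then $GF$ is flat if and only if $G$ preserves all the colimits $\{N,YH\}*F$. And if $G$ is lex and fully faithful, then flatness of $GF$ implies that of $F$.
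\end{obs}

For a possibly large $\B$, let $\P\B$ be the $\V$-category of small presheaves on $\B$. Its small colimits are computed pointwise, and so are any limits that exist. It is lex when $\B$ is \cite[Remark~6.6]{DL07}.

\begin{Def}[\cite{GL12}]\label{small-exact}
A $\V$-category $\T$ is {\em small-exact} if, for some lex $\B$, there is a fully faithful $J\colon\T\to\P\B$ with a lex left adjoint $R$.
\end{Def}

Such a $\T$ is lex and cocomplete. An example is $[\C\op,\V]$: if $\B$ is the closure of the representables under finite limits, then restriction $\P\B\to[\C\op,\V]$ is lex, and its right adjoint, given by right Kan extension, is fully faithful.

The next lemma concerns $\V$ alone. Colimits of $\V$-valued functors are understood to be small, weighted, and pointwise.

\begin{lema}\label{finitary}
Let $\U$ be a class of $\V$-functors $[\C,\V]\to\V$ closed under isomorphisms and colimits. If $\U$ contains $X\mapsto\{N,XH\}$ for all finite weights $N\colon\D\to\V$ and all $H\colon\D\to\C$, then it contains every finitary $\V$-functor.
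\end{lema}
\begin{proof}
Let first $\D$ be finite, $H\colon\D\to\C$ be a diagram, and $U\colon[\D,\V]\to\V$ be finitary. Consider the canonical map
$$\int^{N}UN\otimes\{N,Z\}\longrightarrow UZ\qquad(Z\in[\D,\V]),$$
where $N$ ranges over the essentially small full subcategory of $[\D,\V]$ spanned by the finite weights. By the Yoneda lemma it is invertible when $Z$ is a finite weight. Both sides are finitary in $Z$ by (K1), so it is always invertible by (K2). Taking $Z=XH$, we see that $X\mapsto U(XH)$ belongs to $\U$.

It now suffices to find diagrams $H_i\colon\D_i\to\C$ with finite domains, indexed by a filtered category, such that
\begin{equation}\label{approx}
X\cong\colim_i\,\Lan_{H_i}(XH_i)
\end{equation}
$\V$-naturally in $X\in[\C,\V]$. Indeed, a finitary $U\colon[\C,\V]\to\V$ is then the colimit of the $\V$-functors $X\mapsto(U\circ\Lan_{H_i})(XH_i)$, which lie in $\U$ by the first paragraph.

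Write each hom $\C(C,C')$ as a filtered colimit of objects $E_j(C,C')$ of $\V_f$. We may use the same index category for all $C$ and $C'$, since a product of filtered categories is filtered. The pairs $i=(\Sigma,j)$, with $\Sigma$ a finite set of objects of $\C$, form a filtered category. Let $\D_i$ have two objects $C_0$ and $C_1$ for each $C\in\Sigma$, with
$$\D_i(C_0,C'_1)=E_j(C,C'),$$
with $I$ as the endomorphism object of every object, and with all other homs initial. There are no nontrivial composites to define. Let $H_i$ send $C_0$ and $C_1$ to $C$, and act on homs by the maps $E_j(C,C')\to\C(C,C')$. The coend formula exhibits $\Lan_{H_i}(XH_i)$ as the pushout of
$$\sum_{C\in\Sigma}XC\otimes\C(C,-)\longleftarrow\sum_{C,C'\in\Sigma}XC\otimes E_j(C,C')\otimes\C(C',-)\longrightarrow\sum_{C'\in\Sigma}XC'\otimes\C(C',-).$$
This span is functorial in $i$ and $\V$-natural in $X$. Its colimit over $i$ is the same span with all objects of $\C$ in place of $\Sigma$, and $\C(C,C')$ in place of $E_j(C,C')$. The legs of the latter are the parallel pair whose coequalizer is $\int^C XC\otimes\C(C,-)\cong X$. The identities of $\C$ give them a common section, so their pushout is their coequalizer. This proves (\ref{approx}).
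\end{proof}

\begin{obs}
The construction of the $H_i$ is needed only to keep the proof self-contained. In \cite{LT23,Ten24} it is taken as known that each object in the closure of the representables of $[\C,\V]$ under finite colimits has the form $\Lan_HN$ for a finite weight $N$. Granting this, the first paragraph can be applied to $[\C,\V]$ itself, and it already proves the lemma.
\end{obs}

We come to the main step.

\begin{prop}\label{extension}
If $\T$ is small-exact and $F\colon\C\to\T$ is flat, then $-*F\colon[\C\op,\V]\to\T$ is lex.
\end{prop}
\begin{proof}
For a $\V$-functor $U\colon[\C,\V]\to\V$, let $U^\circ\in[\C\op,\V]$ be its restriction to the representables, so that $U^\circ C=U(\C(C,-))$. The action of $U$ on homs gives a map
$$U^\circ*X\longrightarrow UX,$$
$\V$-natural in $U$ and in $X\in[\C,\V]$. Take $R\dashv J\colon\T\to\P\B$ as in Definition~\ref{small-exact}, and let $\tilde F\colon\B\op\to[\C,\V]$ be the transpose of $JF$. Letting $X$ run through the values of $\tilde F$, we obtain a map of presheaves on $\B$
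$$\varepsilon_U\colon U^\circ*JF\longrightarrow U\tilde F.$$
Call $U$ {\em good} if $U\tilde F$ is a small presheaf and $R\varepsilon_U$ is invertible. The good $\V$-functors are closed under colimits, because both ends of $\varepsilon_U$ are cocontinuous in $U$, small presheaves are closed under colimits, and $R$ is cocontinuous.

Given a finite weight $N\colon\D\to\V$ and a diagram $S\colon\D\to[\C\op,\V]$, put
$$U_{N,S}(X)=\{N,S*X\},$$
where $S*X$ is the diagram $D\mapsto SD*X$. Then $U_{N,S}^\circ\cong\{N,S\}$, and $U_{N,S}\tilde F$ is the finite limit $\{N,S*JF\}$ in $\P\B$. For each of the $\V$-functors $SD*-$ the map $\varepsilon$ is the identity. By naturality with respect to the limit projections, $\varepsilon_{U_{N,S}}$ is therefore the comparison map $\{N,S\}*JF\to\{N,S*JF\}$. As $R$ is lex and cocontinuous and $RJ\cong1$, its image under $R$ is the comparison map
$$\{N,S\}*F\longrightarrow\{N,S*F\}.$$
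Thus $U_{N,S}$ is good if and only if $-*F$ preserves the limit $\{N,S\}$.

In particular, flatness of $F$ says that each $U_{N,YH}\colon X\mapsto\{N,XH\}$ is good. By Lemma~\ref{finitary}, every finitary $\V$-functor is good. Since every $U_{N,S}$ is finitary by (K1), the result follows.
\end{proof}

\section{Free $\Phi$-exact completions}\label{completions}

Fix a class $\Phi$ of {\em lex weights}, that is, of weights $M\colon\D\op\to\V$ with $\D$ small and lex. A colimit $M*H$ is {\em $\Phi$-lex} if $M\in\Phi$ and $H$ is lex. The three definitions below are those of \cite[Section~3]{Ten24}.

\begin{Def}\label{exact}
A $\V$-category is {\em $\Phi$-exact} if it is equivalent to a full subcategory of a small-exact one that is closed under finite limits and $\Phi$-lex colimits. A $\V$-functor between $\Phi$-exact $\V$-categories is {\em $\Phi$-exact} if it preserves these limits and colimits.
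\end{Def}

Let $\Phi_l\C$ be the smallest replete full subcategory of $[\C\op,\V]$ that contains the representables and is closed under finite limits and $\Phi$-lex colimits. It is $\Phi$-exact, and so is its inclusion into $[\C\op,\V]$. Write $K\colon\C\hookrightarrow\Phi_l\C$ for the corestriction of $Y$. Since $-*Y$ is isomorphic to the identity, $Y$ is flat, and hence so is $K$ by Remark~\ref{composite}. For $M\in\Phi_l\C$ we have $M*K\cong M$, and left Kan extensions along $K$ are given by $(\Lan_KF)M=M*F$.

\begin{Def}
The full subcategory $\Phi^\diamond[\C]$ of $[\C\op,\V]$ consists of those $M$ with the following property: for every $\Phi$-exact $\E$ and every flat $F\colon\C\to\E$, the colimit $M*F$ exists and is preserved by all $\Phi$-exact $\V$-functors out of $\E$.
\end{Def}

\begin{Def}
A {\em free $\Phi$-exact completion} of $\C$ is a fully faithful $K'\colon\C\to\A$, with $\A$ being $\Phi$-exact, such that for each $\Phi$-exact $\E$ the assignment $F\mapsto\Lan_{K'}F$ defines an equivalence
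$$\tx{Flat}(\C,\E)\simeq\Phi\tx{-Ex}(\A,\E)$$
from flat $\V$-functors to $\Phi$-exact ones.
\end{Def}

Let us say that {\em flatness is stable} if $GF$ is flat whenever $F\colon\C\to\E$ is flat and $G\colon\E\to\F$ is a $\Phi$-exact $\V$-functor between $\Phi$-exact $\V$-categories.

\begin{lema}\label{closure}
Suppose that flatness is stable, and let $\E$ be $\Phi$-exact.
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(a)] If $F\colon\C\to\E$ is flat, then $\Lan_KF$ exists and is $\Phi$-exact.
\item[(b)] If $G\colon\Phi_l\C\to\E$ is $\Phi$-exact, then $GK$ is flat and the counit $\Lan_K(GK)\to G$ is invertible; that is, $G$ preserves the colimit $M*K$ for all $M\in\Phi_l\C$.
\end{enumerate}
\end{lema}
\begin{proof}
(a). Regard $\E$ as a replete full subcategory of a small-exact $\T$, as in Definition~\ref{exact}, with inclusion $V$. By stability $VF$ is flat, so the cocontinuous $\V$-functor $L=-*VF$ is lex by Proposition~\ref{extension}. Hence the presheaves that $L$ sends into $\E$ are closed under finite limits and $\Phi$-lex colimits. They include the representables, so $L$ restricts to a $\Phi$-exact $\V$-functor $\Phi_l\C\to\E$. This is $\Lan_KF$, since a colimit in $\T$ that lies in $\E$ is a colimit in $\E$.

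(b). As $K$ is flat, so is $GK$. By (a), the counit is a transformation between $\Phi$-exact $\V$-functors, so the objects at which it is invertible are closed under finite limits and $\Phi$-lex colimits. They include the representables, and therefore exhaust $\Phi_l\C$.
\end{proof}

\begin{teo}\label{main}
For a small $\V$-category $\C$, the conditions below are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\C$ admits a free $\Phi$-exact completion;
\item the inclusion $K\colon\C\hookrightarrow\Phi_l\C$ is a free $\Phi$-exact completion;
\item $\Phi^\diamond[\C]=\Phi_l\C$;
\item finite limits of diagrams in $\C$ exist in $\Phi^\diamond[\C]$;
\item flatness is stable.
\end{enumerate}
\end{teo}
\begin{proof}
The implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(4)$ are clear.

$(1)\Rightarrow(5)$. If $K'$ is a free $\Phi$-exact completion, the flat $\V$-functors from $\C$ into $\Phi$-exact $\V$-categories are, up to isomorphism, exactly the restrictions of $\Phi$-exact $\V$-functors along $K'$. Now use that $\Phi$-exact $\V$-functors compose.

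$(4)\Rightarrow(5)$. Colimits weighted by representables are absolute, so $\Phi^\diamond[\C]$ contains the representables, and any limits it has are pointwise. Thus (4) says that each finite limit $\{N,YH\}$ lies in $\Phi^\diamond[\C]$, and (5) follows by Remark~\ref{composite}.

$(5)\Rightarrow(2)$. By Lemma~\ref{closure}, $\Lan_K\colon\tx{Flat}(\C,\E)\to\Phi\tx{-Ex}(\Phi_l\C,\E)$ is well defined and essentially surjective. It is fully faithful because $K$ is.

$(5)\Rightarrow(3)$. Let $M\in\Phi_l\C$, let $F\colon\C\to\E$ be flat, and let $G\colon\E\to\F$ be $\Phi$-exact. By Lemma~\ref{closure}, both $\Lan_KF$ and $G\circ\Lan_KF$ are $\Phi$-exact, and so preserve $M*K$. Hence $M*F$ exists and $G$ preserves it, which shows that $M\in\Phi^\diamond[\C]$. Conversely, let $M\in\Phi^\diamond[\C]$. Since $K$ is flat, $M*K$ exists in $\Phi_l\C$ and is preserved by the inclusion into $[\C\op,\V]$. So $M\cong M*Y$ lies in $\Phi_l\C$.
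\end{proof}

\begin{obs}
An infinitary version of the theorem is suggested in \cite[Remark~3.16]{Ten24}, where it is left aside because it would call for an infinitary version of \cite{GL12}. The proof above takes only definitions from \cite{GL12}, so this obstacle does not arise. Let $\lambda$ be a regular cardinal and $\V$ be locally $\lambda$-presentable as a closed category. Replace ``finite'', ``finitely presentable'', and ``filtered'' throughout by ``$\lambda$-small'', ``$\lambda$-presentable'', and ``$\lambda$-filtered'', and require in Definition~\ref{small-exact} that $\P\B$ have $\lambda$-small limits. With the standard $\lambda$-ary forms of (K1) and (K2), the proofs are unchanged.
\end{obs}

\end{document}
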